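# Smooth Calabi–Yau models of Borcea–Voisin fourfolds of odd prime order

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over ℂ. Let p be a prime and ζ = e^{2πi/p}. Let (S₁,σ₁) and (S₂,σ₂) be K3 surfaces with automorphisms of order p that multiply the holomorphic 2-form by ζ. Their *Borcea–Voisin fourfold* is

Y = (S₁×S₂)/G, where G = ⟨(σ₁,σ₂⁻¹)⟩.

A pair (S,σ) has *type* (p;r,a) if its invariant lattice has rank r and discriminant pᵃ. We use the following facts for odd p [AS, AST].

- The topology of the fixed locus determines the type, and each type is an irreducible family [AST, §§2, 9].
- For p = 3, 5, 7, 11, 13, 17, 19 there are 24, 7, 5, 3, 1, 1, 1 types.
- The automorphism fixes a curve pointwise, except for the types (3;8,7), (5;6,4), (7;4,3), (11;2,2) and for p = 17, 19.

Counting unordered pairs of types gives 352 families of fourfolds with p odd.

**Previous results.** For p = 2, Y has a crepant resolution [Bo, D]. For p = 3 it has one if some σᵢ has no isolated fixed point, that is, if some rᵢ = 2. This follows from Cynk–Hulek [CH, Proposition 3.1]; Burek [Bu] extends their construction to further orders and factors. It accounts for 47 families.

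In the other 305 families, Y has a terminal quotient point of type (1/p)(b,c,−b,−c), so it has no crepant resolution. This is Dillies's obstruction [D, §8]. (He excepts only r₁ = r₂ = 2, but his argument needs isolated fixed points on both factors.) He computes orbifold Hodge numbers for these families. To my knowledge, no smooth Calabi–Yau model was known for any of them.

**New results.** We show that in most cases the obstruction disappears on another birational model. A *smooth model* of Y is a smooth projective fourfold with trivial canonical bundle that is birational to Y. "General" means in a dense Zariski open subset of the family.

**Theorem 1.** *Let p be odd and let (S₁,σ₁), (S₂,σ₂) be general of their types. Suppose that each σᵢ fixes a curve and that neither has type (11;2,0). Then Y has a smooth model.*

For order three we obtain a complete answer.

**Theorem 2.** *Let p = 3. If at least one σᵢ fixes a curve and the pairs are general, then Y has a smooth model. If neither fixes a curve, then Y never has a smooth model.*

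| p | 3 | 5 | 7 | 11 | 13 | 17, 19 | total |
|---|---|---|---|---|---|---|---|
| families | 300 | 28 | 15 | 6 | 1 | 2 | 352 |
| Y has a crepant resolution | 47 | 0 | 0 | 0 | 0 | 0 | 47 |
| smooth model constructed here | 299 | 21 | 10 | 1 | 1 | 0 | **332** |

The models are simply connected, and their Hodge numbers are the orbifold Hodge numbers of Y. They include a rigid Calabi–Yau fourfold for each p = 3, 5, 7, 11, 13 (§6). One further family has no smooth model, and I do not decide the remaining 19.

**Method.** We first make Y more singular, by contracting chains of (−2)-curves that join the isolated fixed points to fixed curves. We then resolve the result crepantly. It is known that a fourfold flop can change smoothness; see Matsuki's toric example [M, Chapter 14] and [FS].

The new singularities are toric cones over lecture hall tetrahedra with parameters (m,p,m′). Hibi, Olsen and Tsuchiya conjectured that all lecture hall simplices have unimodular triangulations. The known cases (see [CJP]) do not cover what we need, and our triangulations must also glue projectively. We construct them in §4.

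## 2. Contracting the surfaces

A *fixed curve* always means a pointwise fixed curve. An *adapted model* of (S,σ) is an equivariant contraction S → S′ of (−2)-curves such that S′ has only singularities of type A, and all singular points and fixed points of S′ lie on fixed curves. The surface S′ is projective. A fixed point has *index* m if it is an A_{m−1} point; smooth fixed points have index 1.

**Lemma 3.** *A fixed point of index m of an adapted model has the analytic form*

U_m: xy = zᵐ, σ(x,y,z) = (x, ζᵐy, ζz).

*Proof.* Lift σ to the cover ℂ² → ℂ²/μ_m, and linearize the resulting finite group. If m ≤ 2, then μ_m is central. If m ≥ 3, the lift preserves both eigenlines of μ_m, because p is odd. In either case the group is diagonalizable, so σ acts diagonally on x, y, z. The fixed curve is then a toric boundary curve, say y = z = 0, so x is invariant. The action on dx∧dz/x gives σ\*z = ζz. ∎

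Put

M₃ = {1,2}, M₅ = {1,2,5}, M₇ = {1,2,3,7}, M₁₁ = {1,2,5,7}, M₁₃ = {1,3,4,5}.

**Proposition 4.** *A general pair (S,σ) that fixes a curve and is not of type (11;2,0) has an adapted model with all indices in M_p.*

*Proof.* Invariant (−2)-curves and the fixed locus deform with the pair. The property is therefore open, and it holds on a countable union of constructible sets. So one example of each type suffices.

*Order 3.* The five types with exactly one fixed curve are realized by cyclic triple covers of ℙ¹×ℙ¹, branched along an irreducible (3,3)-curve with 0,…,4 nodes. These covers are adapted models.

The other types are elliptic surfaces y² = x³ + b(t), with σ acting by x ↦ ζx and with reducible fibres of types IV, IV\*, II\* [AS, Lemma 4.1, Proposition 4.2]. Contract the following curves.

- In a IV fibre, contract the A₂ that misses the zero section.
- In a IV\* fibre the central curve is fixed. Contract the three A₂ arms.
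- In a II\* fibre the central curve and the multiplicity 3 curve of the long arm are fixed. Contract the other components, which form 3A₂ + A₁.

This gives indices at most 3. At a point U₃ both boundary curves are fixed. Extracting one of its two exceptional curves therefore leaves an adapted model with points of indices 1 and 2.

*Orders 5, 7, 13.* Take the surface wᵖ = F, where w has weight 1 and F has degree p on ℙ(1,1,2), ℙ(1,2,3) or ℙ(3,4,5), respectively. Let σ act by w ↦ ζw. Suppose that the curve F = 0 is quasi-smooth at the singular points of the plane and has only nodes elsewhere.

The surface is then an adapted model, with fixed locus w = 0. A point of order m of the plane gives a point of index m, and a node gives a point of index p. Moreover r = 1 + Σ(m−1), summed over the singular points. The type is determined by r and the largest genus g of a fixed curve. The following choices give all the types that fix a curve.

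| p | curve F = 0 | nodes | (r,g) |
|---|---|---|---|
| 5 | irreducible | 0, 1, 2 | (2,2), (6,1), (10,0) |
| 5 | general components of degrees 1, 4 | 2 | (10,1) |
| 5 | general components of degrees 2, 3 | 3 | (14,0) |
| 5 | general components of degrees 1, 2, 2 | 4 | (18,0) |
| 7 | irreducible | 0, 1 | (4,1), (10,0) |
| 7 | the line and a smooth or nodal sextic | 1, 2 | (10,1), (16,0) |
| 13 | x₃³x₄ + x₄²x₅ + x₅²x₃ | 0 | (10,0) |

In the two irreducible rows, F is quadratic in the last variable. Its discriminant can be any monic polynomial of degree 6 (for p = 5) or 4 (for p = 7) in one affine variable. Choose it with the required number of double roots.

*Order 11.* Take Kondō's surface y² = x³ + t⁵x + t² [K], with σ a suitable power of (ζ⁵x, ζ²y, ζ²t). It has a III\* fibre at ∞ and a IV fibre Θ₀ + Θ₁ + Θ₂ at 0. The zero section O and the section P = (0,t) are disjoint and invariant. The section P passes through both singular points of the Weierstrass model. Hence O and P meet opposite ends of the III\* fibre, and we may assume that O meets Θ₀ and P meets Θ₁.

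The III\* fibre, O, P, Θ₁ and Θ₂ form a tree of invariant curves, with a central curve and arms A₁, A₄, A₆. The central curve has three fixed points, so it is fixed. All fixed points lie over 0 and ∞, and the two on Θ₀ lie on O and Θ₁. So all fixed points lie on the tree. Contracting the arms gives indices 2, 5, 7. The type is (11;12,1). ∎

## 3. Reduction to a triangulation problem

Choose adapted models and put Y′ = (S₁′×S₂′)/G. This is a projective variety with canonical singularities and trivial canonical divisor, and Y → Y′ is birational and crepant.

The variety (U_m×U_{m′})/G is toric. Give a monomial valuation v the coordinates

i = v(x), h = p·v(z), j = v(x′), h′ = p·v(z′).

The lattice is {(i,h,j,h′) ∈ ℤ⁴ : p divides h+h′}, and the log discrepancy is (h+h′)/p. The cone is therefore the cone over the lattice tetrahedron

**T(m,m′) = {(i,h,j) ∈ ℝ³ : 0 ≤ i ≤ mh/p, 0 ≤ j ≤ m′(p−h)/p}.**

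Its vertices are (0,0,0), (0,p,0), A = (m,p,0) and A′ = (0,0,m′).

**Proposition 5.** *For m, m′ ∈ M_p there are rational weights W_{m,m′} on the lattice points of T(m,m′) that induce unimodular triangulations and satisfy:*

(C1) *W_{m,m′}(i,h,0) is independent of m′, and W_{m,m′}(0,h,j) is independent of m.*

(C2) *If p ∈ M_p, then W_{p,m′}(h,h,j) = W_{p,m′}(0,h,j) and W_{m,p}(i,h,p−h) = W_{m,p}(i,h,0).*

*Proof of Theorem 1, assuming Proposition 5.* Subtract affine functions so that the weights vanish at the four vertices. This preserves (C1) and (C2), and it makes all other weights negative. Fix coordinates as in Lemma 3 at each singular point of S₁′ and S₂′.

Let E be one of the finitely many crepant exceptional divisors over Y′. In a toric chart, each branch of E corresponds to a non-vertex lattice point (i,h,j), and every such point occurs. We claim that its weight depends only on E.

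The centre of E is the image of a product Z₁×Z₂, where each factor is a singular point, a fixed curve or the whole surface. Extend ord_E to a valuation v of the function field of S₁×S₂.

- If Z₁ is a point, then (i,h) = (v(x), p·v(z)) in the chosen coordinates at that point.
- If Z₁ is a curve, then h/p is the value of v on a local equation of Z₁ at its general point. Also i = 0, or else m = p and i = h.
- If Z₁ is the surface, then i = h = 0.

The same holds for Z₂. Conditions (C1) and (C2) now prove the claim. Call the weight W(E).

For sufficiently divisible N, consider the coherent ideal

𝓘 = {g ∈ 𝒪_{Y′} : ord_E g ≥ −N·W(E) for all E}.

In a toric chart, 𝓘 is the direct image of the relatively very ample sheaf that the weights define on the toric resolution. Its normalized blow-up is therefore that resolution, which is smooth and crepant.

Away from the images of fixed points, Y′ is locally smooth or ℂ² times a singularity of type A. There the same argument applies to the edge h = 0 or h = p. So the normalized blow-up of 𝓘 is a projective crepant resolution of Y′, and hence a smooth model of Y. ∎

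## 4. Proof of Proposition 5

### 4.1. Tools

A *cell* of a weight W is the set of lattice points minimizing W plus a linear function. For small ε, the subdivision induced by W + εW′ is obtained by subdividing each cell of W by W′.

A lattice polytope is *empty* if its only lattice points are its vertices. Empty triangles are unimodular. A triangulation is *full* if every lattice point is a vertex.

Call a set of lattice points *good* if every empty tetrahedron with vertices in it is unimodular. Each of the following conditions implies that a set is good.

- **(P)** All its points but one lie in a lattice plane, and the remaining point is at lattice distance 1 from that plane.
- **(Q)** It projects along a coordinate axis into the vertex set of a unimodular triangle.

For (Q), note that two vertices of the tetrahedron lie in one fibre, and they differ by a unit vector. A full triangulation that refines a subdivision into good cells is unimodular.

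**Lemma 6.** *Let K ⊂ ℝ² be compact and convex, let c be a convex function, and let λ ≠ 0. Let R be the set of minimizers of c(i) + λh on K∩ℤ². Suppose that c is not affine on any interval containing the abscissae of three points of R. Then R is contained in the vertex set of a unimodular triangle.*

*Proof.* The points of R have distinct abscissae. By convexity, R contains every lattice point of its convex hull. By the hypothesis, each point of R is a vertex of that hull. So the hull is a point, a primitive segment, a unimodular triangle or an empty parallelogram.

A parallelogram would have abscissae i₁ < i₂ < i₃ < i₄ with i₁+i₄ = i₂+i₃ and c(i₁)+c(i₄) = c(i₂)+c(i₃). This would make c affine on [i₁,i₄]. ∎

We extend functions on integer intervals piecewise linearly, and put **φ(k) = 2⁻ᵏ − 1**.

### 4.2. Equal indices 1 < m < p

In T(m,m), call k = i+j the *level*, and put s = mh − pi. For k < m, identify the lattice points of level k with

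L_k = {(i,h) ∈ ℤ² : 0 ≤ i ≤ k, 0 ≤ s ≤ (m−k)p}.

Every column 0 ≤ i ≤ k meets L_k, and s is injective on L_k. Level m consists of A and A′, both with s = 0. Let C_k be the union of levels k and k+1. It is a cell of φ(i+j).

**Lemma 7.** *Every other three-dimensional cell of φ(i+j) is good.*

*Proof.* The cell minimizes ψ(k) + αi + λh, where ψ(k) = φ(k) + βk. By the symmetry (i,h,j) ↦ (j,p−h,i), we may assume λ ≥ 0. If λ = α = 0, the cell is some C_k. If λ = 0 ≠ α, it lies in i = 0 or j = 0.

So let λ > 0. Then h = ⌈pi/m⌉ on the cell. Let k₀ be the largest minimizer of ψ on {0,…,m}. If k₀ = m, the cell lies in C_{m−1}. Otherwise, the least available value of ψ for a given i is c(i) = ψ(max(i,k₀)). For i > k₀ it is attained only at j = 0.

The function c is convex, is constant for i ≤ k₀, and has a corner at every interior integer ≥ k₀. Let R be the projection of the cell to the (i,h)-plane. If at most two points of R have i ≤ k₀, then Lemma 6 and (Q) apply.

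Otherwise the points with i ≤ k₀ lie on a line. Let a be the second largest of their abscissae, and apply Lemma 6 in the region i ≥ a. It shows that R has at most one further point, which is at distance 1 from the line. Only one point of the cell lies over it, so (P) applies. ∎

Define

**u = M^{h − pi/m + θ(i+j)},** with θ = −(p+1) for p = 5, 7, and θ = p⁻² otherwise.

For large M, the weight u induces on each C_k the *placing triangulation*: points are added in order of increasing exponent, and each is joined to the faces visible from it. For θ > 0 the order is by increasing s, with the lower level first in a tie. For θ < 0 the upper level comes first, and each level is ordered by s. The tie between A and A′ is harmless, since they are among the first three points.

**Lemma 8.** *For m ∈ M_p with 1 < m < p, these triangulations of the C_k are unimodular.*

*Proof.* Call a finite subset of ℤ² convex if it contains all lattice points of its convex hull. Since empty triangles are unimodular, we have:

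(∗) If Q and Q∪{P} are convex, and a primitive integral linear form ν attains its maximum on Q at two points, then ν(P) ≤ 1 + max_Q ν.

When P is placed, let R be the set of earlier points on its level, and R′ the set of earlier points on the other level. View both in the (i,h)-plane. The sets R, R′ and R∪{P} are convex. In particular P is outside the earlier hull, so the triangulation is full.

Suppose that the earlier points span three-space. A visible facet corresponds to a primitive form ν whose maximum on R or on R′ is attained twice. The distance of P from the facet is ν(P) − max_R ν. We must show that

ν(P) ≤ 1 + max_R ν. (1)

By (∗), we may assume that the maximum on R′ is attained at two points X and X+e, with e primitive. We must also check that the first point to leave the plane of its predecessors is at distance 1 from it.

*The case k = m−1.* Here R′ = {A,A′}, so ν = ±s. On L_{m−1} the form s takes each value 0,…,p once. This proves both assertions.

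*The case k ≤ m−2 and θ < 0.* Here m ≤ 3. The cell C₀ is good by (Q), which leaves C₁ for (p,m) = (7,3). The first point of level 1 is at distance 1 from level 2. The hull of L₂ is the parallelogram with vertices (0,0), (2,5), (2,7), (0,2). So ν = ±i or ν = ±(2h−5i). On L₁ we have i ∈ {0,1}, and 2h−5i runs through 0,…,9 in placing order. This proves (1).

*The case k ≤ m−2 and θ > 0.* The points first leave a plane when their projections cease to be collinear. This happens at some s ≤ m, and (∗), applied to the projections, gives distance 1.

If ν = ±i, then R′ has two points in one column. Hence s(P) ≥ m, so P − (0,1) ∈ R and (1) holds. We may therefore assume that i(e) > 0. There are three possibilities.

(a) *P is on the lower level and s(P) ≤ (m−k−1)p.* Then R = R′∩{i ≤ k} contains X, and R′∪{P} is convex. Apply (∗) to R′.

(b) *P is on the upper level.* Then R′ ⊂ R∪{P}. We may assume ν(P) > max_R ν. This forces P ∉ R′, so i(P) = k+1 and R′ = R∩{i ≤ k}. If max_R ν = max_{R′} ν, then (∗) applies to R.

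Otherwise the maximum on R is attained only in column k+1. Then ν increases with h, and the maximum is at Z = P − (0,1). The points X and X+e are the top points of their columns in R′, so their s-values lie between s(Z) and s(Z)+m. Thus 0 < |s(e)| < m.

If s(e) < 0, then Z−e ∈ R′ and ν(Z−e) = ν(Z). If s(e) > 0, then ν(X) > ν(Z), because ν is a positive multiple of i(e)s − s(e)i. Both conclusions contradict the choice of Z.

(c) *P is on the lower level and s(P) > (m−k−1)p.* Then R′ = L_{k+1} and s(P) > m. Since P − (0,1) ∈ R, we may assume that ν increases with h. Write q = i(e) and ρ = s(e). Then q ≤ k+1 and ν = (qs − ρi)/m.

The set L_{k+1} is centrally symmetric, so ν attains its minimum on it at two points V and V+e. These are the lowest points of their columns, so ρ < m. Also ρ > 0, since otherwise ν(V+e) > 0 = ν(0,0).

Choose a lattice vector d with ν(d) = −1 and 0 < i(d) ≤ q. The point V+d lies below a column of L_{k+1}, so s(V+d) < 0 and hence s(d) < 0. Furthermore

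s(d) > s(d−e) = (ρ(i(d)−q) − m)/q ≥ −m.

One of the points P+d and P+d−e has 0 ≤ i ≤ k. That point lies in R, and ν takes the value ν(P) − 1 there. This proves (1). ∎

### 4.3. Distinct indices 1 < m′ < m < p

Put f(i) = ⌈pi/m⌉ and f′(j) = ⌈pj/m′⌉. The lattice points over (i,j) are those with f(i) ≤ h ≤ p − f′(j). Let J(i) be the largest j that occurs for a given i, and I(j) the largest i that occurs for a given j. There are seven cases.

| (p;m,m′) | f(0),…,f(m) | J(0),…,J(m) |
|---|---|---|
| (7;3,2) | 0,3,5,7 | 2,1,0,0 |
| (11;5,2) | 0,3,5,7,9,11 | 2,1,1,0,0,0 |
| (11;7,2) | 0,2,4,5,7,8,10,11 | 2,1,1,1,0,0,0,0 |
| (11;7,5) | 0,2,4,5,7,8,10,11 | 5,4,3,2,1,1,0,0 |
| (13;4,3) | 0,4,7,10,13 | 3,2,1,0,0 |
| (13;5,3) | 0,3,6,8,11,13 | 3,2,1,1,0,0 |
| (13;5,4) | 0,3,6,8,11,13 | 4,3,2,1,0,0 |

In every case p ≡ 1 mod m′, and I is strictly decreasing. Except for (11;7,5), we have J(i) = ⌊m′(m−i)/m⌋.

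**Lemma 9.** *For 0 < ε′ ≪ ε ≪ 1, all cells of φ(i) + εφ(j) + ε′ij are good.*

*Proof.* Consider the minimizers of

φ(i) + εφ(j) + αi + βj + λh.

We show that they form a good set, except when they lie over a unit square of the (i,j)-plane. In that case the term ε′ij splits the square, and (Q) applies.

**Case 1: λ < 0.** Then h = p − f′(j). Put κ = (p−1)/m′. The form h + κj equals p when j = 0 and equals p−1 when j ≥ 1.

By (P), it suffices to consider an empty tetrahedron with two vertices in each of these planes. Two of its vertices are then (a,p,0) and (a+1,p,0). Its normalized volume is the absolute difference of the j-coordinates of the other two.

The function φ(i) + αi is minimal at a and a+1. Up to a constant, its minimum over i ≤ I(j) is

B(j) = Σ_{l ≥ I(j)} D_l, where D_l = max(0, 2^{−l−1} − 2^{−a−1}).

Since D_{l+1} ≤ D_l/2, each D_l is at least the sum of all later terms. As I is strictly decreasing, B is convex. So B(j) + εφ(j) is strictly convex, while βj + λh is affine in j for j ≥ 1. The two j-coordinates therefore differ by at most 1.

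**Case 2: λ ≥ 0 and |β| ≤ ε.** For small ε the function

c(i) = φ(i) + αi + min_{0 ≤ j ≤ J(i)} (εφ(j) + βj)

is strictly convex. If λ > 0, then Lemma 6 and (Q) apply.

If λ = 0, then i takes at most two consecutive values. For each of them j takes at most two values. When it takes two, they are the two global minimizers of εφ(j) + βj. So the cell lies over a unimodular triangle or a unit square.

**Case 3: λ ≥ 0 and |β| > ε.** If β > ε, the cell lies in j = 0. So let β < −ε, which forces j = J(i). Put q_i = (i, f(i), J(i)).

If λ = 0 and the case is not (11;7,5), apply Lemma 6 to the triangle i, j ≥ 0, i/m + j/m′ ≤ 1, with c(i) = φ(i) + αi + εφ(J(i)). Then (Q) applies.

If λ > 0, the cell consists of some of the q_i. For m ≠ 7 the set of all q_i is good:

- If m′ = m−1, apply (P) with the plane i+j = m′ and apex q_m.
- For (11;5,2), apply (P) with the plane h−2i = 1 and apex q₀.
- For (13;5,3), all q_i lie in the plane h+j = 2i+3.

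Now let m = 7. The q_i with i odd lie in the plane 2h−3i = 1, and those with i even are at distance 1 from it. So a set of q_i with at most one even index is good.

We use an exchange rule. Suppose that a < c ≤ d < b and

a+b = c+d, J(c)+J(d) ≥ J(a)+J(b), f(c)+f(d) ≤ f(a)+f(b).

By strict convexity of φ, the values a and b of i cannot both occur in the cell. We write ab→cd. When λ = 0, the condition on f is unnecessary.

*For (11;7,2) with λ > 0* we have

04→13, 06→33, 14→23, 15→33, 16→34, 17→35, 24→33, 25→34, 26→35, 27→36, 46→55, 47→56.

So the index set is contained in {0,1,2,3}, {3,4,5}, {0,3,5,7} or {3,5,6,7}. The first is good by (P), using the plane j = 1. Each of the others has just one even index.

*For (11;7,5) with λ ≥ 0* we have

02→11, 04→13, 06→15, 24→33, 26→35, 46→55.

So at most one even index occurs, which settles λ > 0. It also settles λ = 0 unless 3, 4 or 6 occurs, because for every other i the only lattice point over (i,J(i)) is q_i. For λ = 0 we have in addition

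03→12, 13→22, 14→23, 16→25, 36→45, 37→55, 47→56.

So an index set containing 3, 4 or 6 lies in {2,3,5}, {3,4,5} or {5,6,7}. Each of these gives a unimodular triangle of points (i,J(i)), and (Q) applies. ∎

### 4.4. Assembling the weights

Choose positive constants c_m with c_{m′} ≪ c_m for m′ < m. Then choose 0 < η ≪ ε′ ≪ min c_m. For m, m′ ∈ M_p strictly between 1 and p, put

W_{m,m} = c_m φ(i+j) + ηu,

W_{m,m′} = c_m φ(i) + c_{m′} φ(j) + ε′ij + ηu for m ≠ m′,

with u given by the formula of §4.2. Condition (C1) holds.

Every lattice point is a vertex of the induced subdivision. For m = m′ this follows from Lemma 8. For m ≠ m′ it holds because each fibre over the (i,j)-plane is a cell before ηu is added, and u is strictly convex in h.

Perturb the weights slightly and generically, subject to (C1). We obtain full triangulations. They are unimodular by Lemmas 7–9; the case m < m′ of Lemma 9 follows from the symmetry (i,h,j) ↦ (j,p−h,i).

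If one index is 1, the tetrahedron is a pyramid of height one over the facet i = 0 or j = 0. Give the apex weight 0. It remains to treat the index p, for p = 5, 7.

**Observation.** For p = 5, 7 and 1 < m < p, the triangulation of the facet j = 0 has no edge in the row h = p−1. Likewise, the facet i = 0 has no edge in the row h = 1.

Indeed, such an edge would join levels k and k+1 ≤ m−1. Since θ < 0, it would contain the bottom point of the lower column or the top point of the upper column. On j = 0 these points have heights f(k) and p. On i = 0 they have heights 0 and p − f(k+1). But f does not take the value p−1 for (p,m) = (5,2), (7,2), (7,3).

**The tetrahedra T(m,p) with 1 < m < p.** Such a tetrahedron is given by 0 ≤ j ≤ p−h over its facet j = 0. For small δ > 0, use the weight

W_{m,m}(i,h,0) − δj(p−h−j).

Add a much smaller generic perturbation at the points with 0 < j < p−h, chosen independently of m on i = 0. Conditions (C1) and (C2) hold.

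Every cell lies over a unimodular triangle, so it is good. Strict convexity in j shows that every lattice point is a vertex, and that a cell has at most two points in each fibre.

A cell that is not a simplex would therefore contain a parallelogram over an edge of the triangle. By the observation, one end of that edge has p−h ≥ 2. So one of the four points has a generic weight, which excludes the parallelogram. The triangulation is thus unimodular. The tetrahedra T(p,m′) are treated symmetrically.

**The tetrahedron T(p,p).** In the coordinates ξ = (i, h−i, j, p−h−j), it is {ξ ≥ 0, Σξ_a = p}. Conditions (C1) and (C2) prescribe the weights on its four facets consistently. Up to the tiny perturbations, these weights are

γ(h) − δi(h−i) or γ(h) − δj(p−h−j),

where γ(h) = W(0,h,0) is strictly convex. For small δ they induce the standard triangulation of each facet, by lattice lines parallel to its sides.

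Give the interior points a small generic perturbation of the weight −K + Σξ_a², with K large. Each cell then lies either in the inner simplex {ξ ≥ 1}, or in the convex hull of an outer facet and the parallel inner facet.

The quadratic weight cuts the inner simplex along the planes ξ_a ∈ ℤ, into unimodular tetrahedra and octahedra. The perturbation splits each octahedron into four unimodular tetrahedra.

Each of the other four regions lies between two adjacent lattice planes, which carry parallel standard triangulations. By genericity its cells are tetrahedra. Such a tetrahedron either satisfies (P) or is spanned by two non-parallel edges of the standard triangulations. In both cases it is unimodular.

This proves Proposition 5, and hence Theorem 1. ∎

## 5. Proof of Theorem 2

### Existence

By Theorem 1, we may assume that σ₁ has only isolated fixed points and that σ₂ fixes a curve. Contract S₂ as in the order 3 part of Proposition 4, with two changes: keep the A₂ points, and in each II\* fibre contract the E₈ that misses the zero section.

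On the resulting surface S₂′ all singular points are fixed. Every fixed point has the form

z³ = F(y,t), σ₂: z ↦ ζz, where F is y, yt or y² + t⁵.

At a fixed point of S₁, σ₁ multiplies local coordinates u, v by ζ². So G acts by scalars on (u,v,z). Blow up the ideal (u,v,z) of the fixed locus in S₁×S₂′, and divide by G.

Locally this is the restriction to a hypersurface of the crepant resolution 𝒪_{ℙ²}(−3)×ℂ² → (ℂ³/μ₃)×ℂ². The total transform of the hypersurface does not contain the exceptional divisor, so the operation is crepant by adjunction.

The z-chart is smooth. In the u-chart, put w = u³ and rename z/u as z. The chart is then a line times

F(y,t) = z³w.

The v-chart has the same form, and z, w change by units on the overlap. Hence the blow-ups below are globally defined, and they are projective. If F = y, the chart is already smooth.

*The case F = yt.* Blow up the surface y = t = z = 0. It has multiplicity 2 and ambient codimension 3, so the blow-up is crepant. The only singular chart is yt = zw. The exceptional components {y = z = 0} and {t = z = 0} are globally distinct, because y and t are functions on the germ of S₂′. Blowing up one of them is a small resolution.

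*The case F = y² + t⁵.* Blow up the curve y = t = z = w = 0 with weights (2,1,1,1). The equation has order 4, so the discrepancy is 5−1−4 = 0. The strict transform avoids the ambient quotient singularities. Its charts are

y² + t = z³w, y² + zt⁵ = w, y² + wt⁵ = z³.

Only the last is singular. In that chart, blow up the curve y = z = t = w = 0 with weights (3,2,1,1). The discrepancy is 7−1−6 = 0. The t-chart y² + w = z³ is smooth. The w-chart y² + t⁵ = z³ is a product of an E₈ singularity with a smooth surface. At the remaining exceptional points the homogeneous coordinates y, z are both nonzero, so the stabilizer is trivial and the hypersurface is smooth.

All remaining singularities, including those on the locus where G acts freely, are locally products of Du Val singularities with smooth surfaces. Repeatedly blowing up the singular locus resolves them crepantly.

### Non-existence

Suppose that neither σᵢ fixes a curve. Then Sᵢ has no invariant smooth rational curve. Such a curve would have two fixed points with mutually inverse tangent eigenvalues, whereas every tangent eigenvalue at a fixed point is ζ².

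The singularities of Y are isolated and of type ⅓(1,1,2,2), so Y is terminal and ℚ-factorial. A smooth model X would be isomorphic to Y in codimension one, since both are minimal models.

Transport a very ample divisor from X to Y, and pull it back to S₁×S₂. We obtain a big G-linearized line bundle L = L₁⊠L₂ without fixed components. Each Lᵢ is therefore nef and big, and hence semiample. It follows that

X = Proj ⊕_n H⁰(S₁×S₂, nL)^G = (S̄₁×S̄₂)/G,

where S̄ᵢ is obtained by contracting the (−2)-curves orthogonal to Lᵢ.

If a fixed point lay on a contracted curve, its connected ADE configuration would be invariant. An automorphism of order dividing 3 of a connected Dynkin diagram fixes a vertex. This would give an invariant rational curve, which is impossible. So the contractions are isomorphisms near the fixed points, and X is singular. This contradiction completes the proof. ∎

## 6. Topology and rigid examples

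Let X be one of our smooth models. The generator of G has a fixed point, so Y is simply connected [A]. Resolving quotient singularities preserves the fundamental group [Ko, §7], so X is simply connected.

The varieties X and Y are crepant over a common variety. By Yasuda's invariance theorem for orbifold Hodge numbers [Y], h^{i,j}(X) = h^{i,j}_{orb}(Y). In particular h^{i,0}(X) = 0 for 0 < i < 4.

**Corollary 10.** *For p = 3, 5, 7, 11, 13, take both surfaces of type (p;23−p,1). Then X is a rigid, simply connected, smooth projective Calabi–Yau fourfold with h^{2,1} = h^{3,1} = 0 and the following invariants.*

| p | 3 | 5 | 7 | 11 | 13 |
|---|---|---|---|---|---|
| h^{1,1} | 220 | 300 | 336 | 308 | 260 |
| h^{2,2} | 924 | 1244 | 1388 | 1276 | 1084 |
| χ | 1368 | 1848 | 2064 | 1896 | 1608 |

*Proof.* The nontrivial eigenspaces of H²(Sᵢ) are one-dimensional, and all fixed curves are rational. So neither the invariant cohomology nor the twisted sectors contribute to h^{2,1} or h^{3,1}.

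The fixed locus of σᵢ has Euler number 24−p. The orbifold Euler formula gives

χ(X) = (24² + (p²−1)(24−p)²)/p.

The table follows from χ = 4 + 2h^{1,1} + h^{2,2} and the Riemann–Roch identity χ = 6(8 + h^{1,1} + h^{3,1} − h^{2,1}) for Calabi–Yau fourfolds. ∎

For p = 13 this corrects the values h^{1,1} = 404 and χ = 2184 given in [D]. The construction provides an independent check. The variety Y′ has Picard number 2. Its nine tetrahedra contribute 30 exceptional divisors from edges, 108 from facets and 120 from interiors. The total is 260.
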